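\documentclass[leqno,12pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{fact}[theorem]{\indent\sc Fact}
\newtheorem*{theoremA}{\indent\sc Theorem~A}
\newtheorem*{theoremB}{\indent\sc Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}
\numberwithin{equation}{section}

\title{\uppercase{The singular sets of complete maximal surfaces
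in the Lorentz-Minkowski 3-space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to isotopy the singular sets of complete maxfaces, orientable or not, on every finitely punctured compact conformal surface. A nonempty compact set occurs if and only if it is a finite graph dual to the first Stiefel-Whitney class. The multiplicities of all ends but one can be prescribed as well, and the last can be any large integer allowed by the congruence of Fujimori and L\'opez. In particular, each of these conformal types carries a complete maxface whose singular set is a single Jordan curve.
\end{abstract}

\section*{Introduction}

Spacelike surfaces of zero mean curvature in the Lorentz-Minkowski space $\L^3$ are called maximal. By Calabi's theorem \cite{Ca}, the only complete ones are planes, so the global theory has to allow singularities. Its natural objects are the complete \emph{maxfaces} of Umehara and Yamada \cite{UY}. These have no branch points, but their metric may degenerate on a compact \emph{singular set}, where the meromorphic Gauss map $g$ has modulus one. The domain of a complete maxface is conformally
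\[
M'=\Mb'-\{p_1,\dots,p_n\},\qquad n\ge1,
\]
where $\Mb'$ is a compact connected surface with a conformal structure.

The generic singular points are classified in \cite{FSUY}. Much less is known about the singular set as a whole. Fujimori and L\'opez \cite{FL} observed that it cannot be empty on a nonorientable surface. They constructed complete M\"obius strips and Klein bottles, and proved that the Gauss map of a complete nonorientable maxface has even degree. Equivalently, the multiplicities $\mu_i$ of the ends satisfy
\begin{equation}\label{eq:cong}
\sum_{i=1}^n(\mu_i+1)\equiv\chi(\Mb')\pmod 2,
\end{equation}
as they do in the orientable case. For examples of positive genus see \cite{KY, FRUYY, CDKM}, and for further nonorientable ones see \cite{FK}. Allowing branch points, Kumar and Mohanty \cite{KM} prescribed singular sets in genus zero, and Bardhan, Biswas, Kumar and Paul \cite{BBKP} obtained many singular curves in any genus. The latter authors suggested that genus $p$ might force at least $p+1$ singular components.

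In this paper we determine which singular sets are possible, for every topology and every conformal structure. Call a finite graph $\Gamma\subset M'$ without isolated points \emph{characteristic} if it is a mod $2$ cycle Poincar\'e dual to the first Stiefel-Whitney class of $\Mb'$. For orientable $\Mb'$, this says that the complementary regions admit a chessboard colouring. By an isotopy of $M'$ we mean an isotopy of $\Mb'$ through homeomorphisms fixing the ends.

\begin{theoremA}
Let $M'$ be any finitely punctured compact conformal surface as above, orientable or not. A nonempty compact set $\Gamma\subset M'$ is isotopic to the singular set of a complete conformal maxface $X:M'\to\L^3$ if and only if it is a characteristic graph.
\end{theoremA}

Every closed surface contains a characteristic Jordan curve, and one can add disjoint contractible curves to it. Hence every positive number of singular curves occurs on every $M'$, and there is no lower bound in terms of the genus. In the orientable case the singular set can be one contractible curve, so that all the handles lie in the spacelike part. The word ``isotopic'' cannot be replaced by ``close'' (Proposition~\ref{pr:hull}).

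Our second result says that \eqref{eq:cong} is the only restriction on the ends once one of them has large multiplicity, even if the conformal structure and the singular set are prescribed.

\begin{theoremB}
Let $\Gamma\subset M'$ be a nonempty characteristic graph, and let $\mu_2,\dots,\mu_n$ be positive integers. For every sufficiently large $\mu_1$ satisfying \eqref{eq:cong}, there is a complete conformal maxface $X:M'\to\L^3$ with multiplicity $\mu_i$ at each $p_i$ and with singular set isotopic to $\Gamma$.
\end{theoremB}

In particular, every large even number is the degree of the Gauss map of such a surface when $M'$ is nonorientable. Our method gives no bound for $\mu_1$, so it does not determine the least possible degree.

We solve the period problem with the multipliers and period dominating sprays of Alarc\'on, Forstneri\v{c} and L\'opez \cite{AFL1, AFL2}. Sano \cite{Sa} adapted their approximation theory to orientable maxfaces, without completeness. For complete minimal surfaces of finite total curvature in $\R^3$ with given conformal structure, see Pirola \cite{Pi} and Alarc\'on and L\'opez \cite{AL1, AL2}. The sets $\{|g|=1\}$ for rational $g$, with no period condition, were described by Bishop, Eremenko and Lazebnik \cite{BEL}, extending Hilbert's lemniscate theorem.

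Runge approximation alone does not give Theorem~A, since it loses control of $g$ on a disc around one end, where unwanted singular curves may appear. The main step is to recover that control. We add to the Weierstrass data a function modelled on a Faber polynomial of high degree, which replaces all the unwanted curves by a single one. We then adjust two real parameters so that exactly one saddle point of $|g|$ crosses the level one. This merges the extra curve into the prescribed graph.

\section{Preliminaries}\label{sec:prelim}

The metric of $\L^3$ is $dx_1^2+dx_2^2-dx_3^2$. Let $\pi:\Mb\to\Mb'$ be the orientation double cover, $I$ its antiholomorphic deck transformation, and $M=\pi^{-1}(M')$. When $\Mb'$ is orientable, $\Mb$ has two components, which $I$ interchanges. This convention lets us treat both cases together. For a function $f$ and a $1$-form $\phi$, write
\[
f^*=\overline{f\circ I},\qquad \phi^*=\overline{I^*\phi}.
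\]
This operation preserves meromorphic objects and commutes with $\dbar$.

Let $g$ be a meromorphic function and $\phi_3$ a meromorphic $1$-form on $\Mb$, with $gg^*=1$ and $\phi_3^*=\phi_3$. Put
\begin{equation}\label{eq:Phi}
\Phi=\left(\frac i2\Big(\frac1g-g\Big),\ \frac12\Big(\frac1g+g\Big),\ 1\right)\phi_3 .
\end{equation}
Then $\Phi^*=\Phi$, so $\Re\Phi$ descends to the quotient.

\begin{fact}[\cite{UY, FL}]\label{fc:W}
The complete conformal maxfaces $X:M'\to\L^3$ are the primitives of the forms $\Re\Phi$ satisfying the following conditions:
\begin{enumerate}
\item[{\rm(W1)}] $\Phi$ is holomorphic and nowhere zero on $M$;
\item[{\rm(W2)}] at each point of $\Mb-M$, the form $\Phi$ has a pole and $|g|\ne1$;
\item[{\rm(W3)}] $\Re\Phi$ is exact on $M'$.
\end{enumerate}
The singular set of $X$ is $\pi(\{|g|=1\})$, and the pole order of $\Phi$ over $p_i$ is $\mu_i+1$.
\end{fact}

Choose lifts $q_i$ of the $p_i$, all in one component of $\Mb$. Set $P=q_1$ and $\Omega=\Mb-\{P,I(P)\}$. Each component of $\Omega$ is an open Riemann surface. Let $\cR$ be the algebra of meromorphic functions on $\Mb$ which are holomorphic on $\Omega$. We use the Runge-Mergelyan theorem in the following form.

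\begin{fact}[{\cite{Ro}, \cite[Section 1.12]{AFL2}}]\label{fc:Runge}
Let $L\subset\Omega$ be compact, and suppose that each component of $\Mb-L$ contains $P$ or $I(P)$. Every continuous function on $L$ which is holomorphic in the interior is a uniform limit of functions in $\cR$. These can be chosen to agree with it to a given finite order at finitely many interior points of $L$.
\end{fact}

Norms and distances refer to a fixed $I$-invariant metric on $\Mb$.

\begin{lemma}\label{lm:dbar}
Let $Z\subset\Omega$ be finite and $I$-invariant, and let $m\in\N$. There is $l\in\N$ with the following property. If a smooth $(0,1)$-form $\alpha$ on $\Mb$ vanishes on a neighbourhood $U$ of $Z\cup\{P,I(P)\}$, then $\dbar v=\alpha$ has a solution on $\Omega$ with zeros of order at least $m$ on $Z$ and poles of order at most $l$ at $P$ and $I(P)$. It satisfies
\[
\|v\|_{C^1(L)}\le C(U,L)\,\|\alpha\|_{C^1}
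\]
for compact $L\subset\Omega$. If $\alpha^*=-\alpha$, we can take $v^*=-v$.
\end{lemma}

\begin{proof}
For large $l$, the line bundle of the divisor $lP+lI(P)-mZ$ has vanishing first cohomology. Its $\dbar$-operator therefore has a bounded right inverse from $C^{0,1/2}$ to $C^{1,1/2}$. For the last assertion, replace $v$ by $(v-v^*)/2$.
\end{proof}

\begin{lemma}\label{lm:stable}
Let $u_0$ be a smooth real function on a compact $I$-invariant domain, with $u_0\circ I=-u_0$, whose zero set $S$ lies in the interior. Suppose that $du_0\ne0$ on $S-V$, where $V\subset S$ is finite and $I$-invariant, and that $u_0=\Re\zeta^{k_o}$ in a holomorphic coordinate $\zeta$ centred at each $o\in V$.

Let $u_1$ be smooth, with $u_1\circ I=-u_1$. Suppose that $u_1-u_0$ is harmonic on a fixed neighbourhood of $V$ and vanishes to order at least $k_o$ at each $o\in V$. If $\|u_1-u_0\|_{C^1}$ is small, then an $I$-equivariant isotopy, supported near $S$, takes $S$ to $\{u_1=0\}$. It moves points by $O(\|u_1-u_0\|_{C^1})$ and fixes the points where $u_1=u_0$.
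\end{lemma}

\begin{proof}
Put $u_t=u_0+t(u_1-u_0)$. The field $-(u_1-u_0)\nabla u_t/|\nabla u_t|^2$ is defined on a fixed neighbourhood of $S$. It is smooth off $V$, and it is Lipschitz and zero at $V$. After an invariant cutoff, its flow carries $S$ to $\{u_t=0\}$.
\end{proof}

\section{Characteristic graphs and Gauss maps}\label{sec:graphs}

The vertices of a graph are its points of valence different from two. Its edges are the components of the remainder, and may be open arcs or circles. We use the following standard reformulation of the definition in the introduction.

\begin{definition}\label{df:char}
A finite graph $\Gamma\subset M'$ without isolated points is \emph{characteristic} if $\Mb'-\Gamma$ has an orientation which extends across no edge.
\end{definition}

Such an orientation is a section of $\pi$ over $\Mb'-\Gamma$. So the condition says that $\Mb-\pi^{-1}(\Gamma)$ is the disjoint union of two open sets $M^+$ and $M^-=I(M^+)$, and that each edge of $\pi^{-1}(\Gamma)$ has $M^+$ on one side and $M^-$ on the other. All valences are then even.

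\begin{proposition}\label{pr:nec}
The singular set of a complete maxface, if nonempty, is a characteristic graph.
\end{proposition}

\begin{proof}
By (W2), $g$ is nonconstant on each component of $\Mb$, and $\{|g|=1\}$ avoids the ends. This set is the preimage of a circle under a branched covering, hence a finite graph without isolated points. Take $M^+=\{|g|<1\}$ and use $gg^*=1$.
\end{proof}

From now on we fix a nonempty characteristic graph $\Gamma$ and integers $\mu_2,\dots,\mu_n\ge1$.

The last step of our construction will move an edge across $p_1$, and we compensate for this in advance. Let $\beta$ be a simple arc from $p_1$ to a point on an edge of a graph $\Gamma_0\subset M'$, otherwise disjoint from $\Gamma_0$ and the ends. Let $\Gamma_0^\beta$ denote the graph obtained by pushing that edge along $\beta$ and across $p_1$. A second move of the same kind undoes this one, up to an isotopy of $M'$. Hence we can choose a characteristic graph $\Gamma_0$ and an arc $\beta$ so that
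\begin{equation}\label{eq:finger}
\Gamma_0^\beta\ \text{ is isotopic to }\ \Gamma\ \text{ in } M'.
\end{equation}

Let $S=\pi^{-1}(\Gamma_0)$, let $V$ be its set of vertices, and label $M^\pm$ so that $P\in M^+$. Identify $\beta$ with its lift starting at $P$, and call its other endpoint $Q\in S-V$. After an isotopy, the edges and $\beta$ are smooth, $\beta$ is transverse to $S$, and
\[
M^+=\{\Re\zeta^{k_o}<0\}
\]
in a holomorphic coordinate $\zeta$ centred at each vertex $o$ of valence $2k_o$. Put
\[
Z=V\cup\{q_i,I(q_i)\,;\ 2\le i\le n\},
\]
and fix an integer $m$ larger than all the $k_o$ and $\mu_2,\dots,\mu_n$. Choose a small open disc $B$ around $P$, meeting $\beta$ in an initial subarc, with $\overline B\subset M^+-Z$. Put
\[
K=\Mb-(B\cup I(B)).
\]
A \emph{small isotopy} will mean one given by Lemma~\ref{lm:stable}, supported in the interior of $K$ and fixing $Z$. We keep the names $S$, $M^\pm$, $\beta$ and $Q$ for their images under it. This does not affect \eqref{eq:finger}.

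\begin{proposition}\label{pr:gauss}
After small isotopies, there is a meromorphic function $g$ on $\Omega$ with $gg^*=1$ such that
\[
K\cap\{|g|=1\}=S,\qquad K\cap\{|g|<1\}=K\cap M^+ .
\]
Moreover, for $i\ge2$ we have $g(q_i)\neq0,\infty$, and $g-g(q_i)$ vanishes to order at least $m$ at $q_i$.
\end{proposition}

\begin{proof}
We first construct a holomorphic function $W$ near $S$ with $WW^*=1$ and $\{|W|=1\}=S$.

In each pair $\{o,I(o)\}$ of vertices, put $W_0=\exp\zeta^{k_o}$ near $o$, and define $W_0$ near $I(o)$ by $W_0W_0^*=1$. Orient the edges as the boundary of $M^+$. The involution $I$ preserves this orientation, and $\arg W_0$ increases along the edges near $V$. So we can extend $W_0$ along the edges as an orientation preserving immersion into the unit circle, with $W_0\circ I=W_0$ on $S$.

Extend $W_0$ smoothly to a neighbourhood of $S$, without changing it near $V$, so that $\dbar W_0$ vanishes to infinite order on $S$. Dividing by $(W_0W_0^*)^{1/2}$, which equals $1$ on $S$ and near $V$, we get $W_0W_0^*=1$. The function $\log|W_0|$ satisfies the hypotheses on $u_0$ in Lemma~\ref{lm:stable}, and is negative on the side of $M^+$.

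Let $\chi_\epsilon$ be an invariant cutoff with gradient $O(1/\epsilon)$, equal to $1$ within distance $\epsilon$ of $S$ and supported within distance $2\epsilon$. The form $\alpha=\chi_\epsilon\,\dbar W_0/W_0$ has $C^1$ norm $O(\epsilon^2)$, vanishes on a fixed neighbourhood of $Z$, and satisfies $\alpha^*=-\alpha$. Let $v$ be given by Lemma~\ref{lm:dbar}. Then $W=W_0e^{-v}$ is holomorphic within distance $\epsilon$ of $S$. By Lemma~\ref{lm:stable}, the set $\{|W|=1\}$ is the image of $S$ under a small isotopy which moves points by $O(\epsilon^2)$. Fix $\epsilon$ small and rename this set $S$. Note that $\log W$ vanishes to order $k_o$ at $o\in V$.

Let $A\subset K$ be a compact invariant neighbourhood of $S$, avoiding the ends, on which $W$ is holomorphic and $\{|W|=1\}=S$. Choose $\rho<1$ so that $|W|\notin[\rho^4,\rho^{-4}]$ on $\partial A$. For $j\in\N$, put
\[
W_j=\frac{W^j+\rho^j}{1+\rho^jW^j}.
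\]
Then $W_jW_j^*=1$. On $A\cap\{|W|\le\rho^2\}$ we have $W_j=\rho^je^{\psi_j}$, where $\psi_j$ is holomorphic and tends to $0$ in $C^1$. Multiply $\psi_j$ by a fixed cutoff which is $1$ near $|W|=\rho^2$ and $0$ for $|W|\le\rho^3$, and extend the resulting function by the constant $\rho^j$ over the rest of $M^+$. Do the symmetric thing on $M^-$. We obtain a function $\widetilde W_j$ on $\Mb$ with $\widetilde W_j\widetilde W_j^*=1$, which is meromorphic outside the two transition regions.

The form $\dbar\widetilde W_j/\widetilde W_j$, taken to be zero outside those regions, tends to $0$ in $C^1$. Let $v_j$ be the corresponding solution in Lemma~\ref{lm:dbar}, and put $g=\widetilde W_je^{-v_j}$. This function is meromorphic on $\Omega$ and satisfies $gg^*=1$. It has the required form at the $q_i$, near which $\widetilde W_j$ is constant.

On $A\cap\{\rho^{1/2}\le|W|\le\rho^{-1/2}\}$ we have
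\[
\frac1j\log|g|-\log|W|
=\frac1j\,\Re\left(\log\frac{1+\rho^jW^{-j}}{1+\rho^jW^j}-v_j\right).
\]
The right side is harmonic, tends to $0$ in $C^1$, and vanishes to order at least $k_o$ at $o\in V$. On the rest of $K$, the function $g$ tends uniformly to $0$ in $M^+$ and to $\infty$ in $M^-$. Lemma~\ref{lm:stable} finishes the proof for large $j$.
\end{proof}

\section{The period problem}\label{sec:period}

We encode the Weierstrass data by a single function, on which no symmetry is imposed.

\begin{lemma}\label{lm:theta}
There is a meromorphic $1$-form $\theta=\theta^*$ on $\Mb$ with divisor
\[
2(\Delta+I(\Delta))+e\,(P+I(P))-\sum_{i=2}^n(\mu_i+1)(q_i+I(q_i)),
\]
where $e\in\Z$ and $\Delta$ is an effective divisor supported in $B-\{P\}$. Moreover,
\begin{equation}\label{eq:e}
e\equiv\chi(\Mb')+\sum_{i=2}^n(\mu_i+1)\pmod2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a nonzero meromorphic form $\theta_0=\theta_0^*$. Since $I$ has no fixed points, its divisor is $\Delta_0+I(\Delta_0)$, with $\Delta_0$ supported on the component $\Mb_0$ containing $P$.

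Under the Abel map based at $P$, the effective divisors supported in $B-\{P\}$ give a subsemigroup of the Jacobian of $\Mb_0$ with nonempty interior. This is the whole Jacobian, because large multiples of a ball cover a torus. The Jacobian is also divisible. Hence we can choose $\Delta$ and $e$ so that
\[
2\Delta+eP-\sum_{i=2}^n(\mu_i+1)q_i-\Delta_0
\]
is the divisor of a function $h$ on $\Mb_0$. Put $h=1$ on the other component, if there is one, and take $\theta=hh^*\theta_0$. The congruence holds because the divisor of $\theta$ has degree $-2\chi(\Mb')$.
\end{proof}

To a meromorphic function $f$ we associate $g=f/f^*$ and $\phi_3=ff^*\theta$. Then \eqref{eq:Phi} becomes
\begin{equation}\label{eq:Phif}
\Phi_f=\left(\frac i2\big(f^{*2}-f^2\big),\ \frac12\big(f^{*2}+f^2\big),\ ff^*\right)\theta .
\end{equation}
Choose loops $\gamma_1,\dots,\gamma_s$ in the interior of $\pi(K-Z)$ which meet only at a base point and cut $\Mb'$ into a disc. If $\Mb'$ is a sphere, take $s=0$. Put
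\[
\cP(f)=\Big(\int_{\gamma_j}\Re\Phi_f\Big)_{j=1}^s\in\R^{3s}.
\]
These loops, together with small loops around $p_2,\dots,p_n$, generate $H_1(M',\Z)$. So if $\Phi_f$ is holomorphic on $M$, condition (W3) follows from $\cP(f)=0$ and the vanishing of the residues at $q_2,\dots,q_n$.

\begin{proposition}\label{pr:spray}
After a small isotopy, there are $f,h_0,\dots,h_{3s}\in\cR$ such that the functions
\[
f_a=f+\sum_{k=0}^{3s}a_kh_k,\qquad g_a=f_a/f_a^*\qquad(a\in\R^{3s+1})
\]
have the following properties.
\begin{enumerate}
\item[{\rm(i)}] The functions $f$ and $f^*$ have no common zero in $K$, and $\Phi_f$ has no residue at $q_2,\dots,q_n$.
\item[{\rm(ii)}] Each $h_k$ vanishes to order at least $m$ on $Z$.
\item[{\rm(iii)}] $K\cap\{|g_0|=1\}=S$ and $K\cap\{|g_0|<1\}=K\cap M^+$.
\item[{\rm(iv)}] The map $a\mapsto(\cP(f_a),\log|g_a(Q)|)$ vanishes at $a=0$ and has invertible differential there.
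\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be given by Proposition~\ref{pr:gauss}. We have $(1+g)/(1+g)^*=g$. The divisor of $1+g$ minus the zero divisor of $g$ is $I$-invariant. By the Weierstrass theorem on $\Omega$, it is therefore the divisor of $hh^*$ for some meromorphic $h$. The function $F=(1+g)/(hh^*)$ is holomorphic on $\Omega$ and has the same zeros as $g$. Thus $F/F^*=g$, and $F$ and $F^*$ have no common zero. If $u=u^*$, then $e^uF$ has the same two properties, and $\Phi_{e^uF}=e^{2u}\Phi_F$.

We first choose multipliers on $L=\pi^{-1}(\gamma_1\cup\dots\cup\gamma_s)$. Over each $\gamma_j$, take two short arcs $J_j$ and $J_j'$ whose projections are disjoint and avoid the base point. Since $g$ is not locally constant, the components of $\Phi_F$ are linearly independent on every arc. Hence $\varphi\mapsto\Re\int\varphi\,\Phi_F$ maps the complex functions supported inside any of these arcs onto $\R^3$. This has two consequences.

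First, there are continuous functions $u_k=u_k^*$ on $L$, $1\le k\le3s$, supported in the arcs $J_j$ and $I(J_j)$, such that
\[
(a_1,\dots,a_{3s})\longmapsto\cP\big(e^{\sum a_ku_k}F\big)
\]
has invertible differential at the origin.

Second, there is a continuous $u_0=u_0^*$, supported in the arcs $J_j'$ and $I(J_j')$, for which $\cP(e^{u_0}F)$ is as small as we wish. Indeed, a suitable multiplier $1+\varphi$ on $J_j'$ makes the period along $\gamma_j$ vanish. It can be approximated in $L^1(J_j')$ by functions $e^{2u_0}$ with $u_0$ supported inside $J_j'$.

The effects of these two kinds of multipliers add, since their supports are disjoint. So for a suitable $u_0$, the map
\begin{equation}\label{eq:nondeg}
(a_1,\dots,a_{3s})\longmapsto\cP\big(e^{u_0+\sum a_ku_k}F\big)
\end{equation}
has a nondegenerate zero.

Now add to $L$ small closed discs around the points of $Z$, and set $u_k=0$ on them for $k\ge1$. Set $u_0=0$ near $V$. Near $q_i$, $i\ge2$, define $u_0$ by
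\[
e^{2u_0}FF^*\theta=\zeta^{-\mu_i-1}d\zeta
\]
in a coordinate $\zeta$ centred at $q_i$, and near $I(q_i)$ define it by $u_0=u_0^*$. By Fact~\ref{fc:Runge}, approximate each $u_k$, $k\geq0$, by an element of $\cR$ with the same $m$-jets on $Z$, and then replace it by $(u_k+u_k^*)/2$. The nondegenerate zero of \eqref{eq:nondeg} persists.

Let $f=e^{u_0+\sum a_ku_k}F$ at this zero, and put $h_k=u_kf$ for $k\ge1$. At $q_i$ we have
\[
g=g(q_i)+O(\zeta^m),\qquad ff^*\theta=\zeta^{-\mu_i-1}(1+O(\zeta^m))\,d\zeta ,
\]
so the residue of $\Phi_f$ vanishes. Finally, take $u\in\cR$ which vanishes to order $m$ on $Z$ and has $u(Q)=1$ and $u(I(Q))=0$, and put $h_0=uf$. The variations $h_1,\dots,h_{3s}$ do not change $g$ to first order, whereas the derivative of $\log|g_a(Q)|$ with respect to $a_0$ is $1$. The differential in (iv) is therefore block triangular and invertible.

Thus (i)--(iv) hold for functions which are holomorphic on $\Omega$. Approximate them on a neighbourhood of $K$ by elements of $\cR$ with the same $m$-jets on $Z$. The map in (iv) still has a nondegenerate zero near the origin, and we take this zero as the new origin. Lemma~\ref{lm:stable} restores (iii) by a small isotopy fixing $Q$.
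\end{proof}

Inside $B$, the form $\Phi_f$ may have zeros, and nothing is known about the set $\{|g_0|=1\}$. The next section removes both defects.

\section{Complete maxfaces with prescribed singular set}\label{sec:main}

\begin{theorem}[Existence]\label{th:exist}
For every sufficiently large integer $N$, there is a complete conformal maxface $X:M'\to\L^3$ whose singular set is isotopic to $\Gamma$ and whose ends have multiplicities $2N-e-1,\mu_2,\dots,\mu_n$.
\end{theorem}

The proof uses three lemmas. The letters $c$ and $C$ will denote positive constants which do not depend on $N$ and may change from line to line.

Thicken $\overline B\cup\beta$ to a closed disc $D$ which contains $\overline B\cup(\beta-\{Q\})$ in its interior, with $Q\in\partial D$ and $D-\{Q\}\subset M^+-Z$. Arrange that $\partial D$ and $S$ have contact of exactly first order at $Q$. Then
\begin{equation}\label{eq:max}
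\log|g_0|\text{ attains its maximum $0$ on $\partial D$ only at $Q$, nondegenerately.}
\end{equation}
Approximating $\partial D$ in $C^2$ while keeping its $1$-jet at $Q$, we may assume that it is real analytic. Note that $D\cap I(D)=\emptyset$.

Let $z:D\to\{|z|\ge1\}\cup\{\infty\}$ be the conformal map with $z(P)=\infty$ and $z(Q)=1$. It extends conformally across $\partial D$. Write
\[
w=\log z=x+iy,\qquad D_r=\{x\ge r\}\cup\{P\}.
\]
The function $f^*$ has no zero on $\partial D$, because $|g_0|\le1$ there. Also $\partial_x|g_0|^2<0$ at $Q$, because $Q$ is not a vertex. Choose $\epsilon>0$ so small that $D_{-3\epsilon}$ is defined and disjoint from $Z\cup I(D_{-3\epsilon})$, and that $\{|x|\le2\epsilon\}$ lies in $K$ and contains no zero of $f^*$. Decreasing $\epsilon$, and then choosing $\eta>0$ and $\delta\in(0,\epsilon)$ small in this order, we obtain sets
\[
R=\{|x|\le\epsilon,\ |y|\le\eta\},\qquad
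T=\{|x|\le\delta,\ \eta\le y\le2\pi-\eta\}
\]
and a constant $\kappa>0$ such that
\begin{equation}\label{eq:RT}
\begin{gathered}
\partial_x|g_0|^2<-2\kappa\ \text{ on } R,\qquad |g_0|<1\ \text{ on } T,\\
|g_0|>1\ \text{ on } R\cap\{x=-\epsilon\}.
\end{gathered}
\end{equation}
Then $\cD=R\cup D_{-\delta}$ is a closed disc, and $S\cap\cD$ is a single arc, which is a graph over $y$ in $R$. We push the loops $\gamma_j$ off $\pi(D_{-3\epsilon})$ within $M'$. This does not change $\cP(f_a)$.

Let $b$ be the product of the factors $z/(z-z(p))$ over the points $p$ of $\Delta$, counted with multiplicity. On $D_{-3\epsilon}$ it has no zeros, its polar divisor is $\Delta$, and $b(P)=1$. Let $\chi$ be a cutoff equal to $1$ on $D_{-2\epsilon}$ and supported in the interior of $D_{-3\epsilon}$. Solve $\dbar v_N=z^Nb\,\dbar\chi$ by Lemma~\ref{lm:dbar}, and put
\[
F_N=\chi z^Nb-v_N .
\]
This function is meromorphic on $\Mb$ and vanishes to order at least $m$ on $Z$. We have $v_N=O(e^{-cN})$ on compact subsets of $\Omega$. Hence $F_N=O(e^{-cN})$, together with its derivatives, on compact subsets of $\Omega-D$.

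By Proposition~\ref{pr:spray}(iv), there is a smooth curve $a(t)$, defined for small real $t$, with
\begin{equation}\label{eq:at}
a(0)=0,\qquad\cP(f_{a(t)})=0,\qquad\log|g_{a(t)}(Q)|=t .
\end{equation}

\begin{lemma}\label{lm:complete}
Let $t_N\to0$ and $\vartheta_N\in\R$ be arbitrary sequences. For large $N$ there is $a_N=a(t_N)+O(e^{-cN})$ such that
\[
\tilde f=f_{a_N}+e^{i\vartheta_N}F_N
\]
defines, by \eqref{eq:Phif}, a complete maxface on $M'$ with the multiplicities in Theorem~\ref{th:exist}. Its Gauss map $\tilde g=\tilde f/\tilde f^*$ satisfies $|\tilde g|>1$ on $D_\delta$.
\end{lemma}

\begin{proof}
The polynomial maps $a\mapsto\cP(f_a+e^{i\vartheta_N}F_N)$ and $a\mapsto\cP(f_a)$ differ by $O(e^{-cN})$ in $C^1$ near the origin. Proposition~\ref{pr:spray}(iv) and the inverse function theorem give $a_N$ with $\cP(\tilde f)=0$. The difference $\tilde f-f$ vanishes to order at least $m$ on $Z$. So at $q_i$, $i\ge2$, the form $\Phi_{\tilde f}$ has a pole of order $\mu_i+1$ without residue, and $|\tilde g|\ne1$.

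By the maximum principle there is an integer $l$, independent of $N$, such that
\[
|\tilde f-e^{i\vartheta_N}z^Nb|+|\tilde f^*|\le C|z|^l\quad\text{on } D .
\]
On $D_\delta$, the ratio $|z|^l/|z^Nb|$ tends uniformly to zero. So for large $N$ we have $|\tilde g|>1$ there, and $\tilde f/(z^Nb)$ is holomorphic without zeros. By Lemma~\ref{lm:theta}, the form $\tilde f^2\theta$ has neither zeros nor poles on $D_\delta-\{P\}$, and has a pole of order $2N-e$ at $P$. The same then holds for $\Phi_{\tilde f}$.

On $\{|x|\le\delta\}$, the function $\tilde f$ is holomorphic, and $\tilde f^*$ converges to $f^*$, which has no zeros there. Outside $D_{-\delta}\cup I(D_{-\delta})$, the pair $(\tilde f,\tilde f^*)$ converges uniformly to $(f,f^*)$, which has no common zeros in $K$. Using the symmetry on $I(D_{-\delta})$, we obtain (W1), (W2) and (W3).
\end{proof}

It remains to study $\tilde g$ on $R\cup T$. On $\{|x|\le2\epsilon\}$ we can write
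\begin{equation}\label{eq:GE}
\tilde g=\tilde G+E,\qquad E=e^{i\vartheta_N+Nw}\tilde H,
\end{equation}
where $\tilde G=(f_{a_N}-e^{i\vartheta_N}v_N)/\tilde f^*$ and $\tilde H=b/\tilde f^*$. Put $G_t=g_{a(t)}$ and $H_t=b/f^*_{a(t)}$. All these functions are holomorphic there, $\tilde H$ and $H_t$ have no zeros, and
\begin{equation}\label{eq:close}
\tilde G=G_{t_N}+O(e^{-cN}),\qquad\tilde H=H_{t_N}+O(e^{-cN}).
\end{equation}

\begin{lemma}\label{lm:saddle}
The sequences $t_N\to0$ and $\vartheta_N$ can be chosen so that, for large $N$, exactly one critical point of $\tilde g$ in $R$ satisfies $|\tilde g|\ge1$. At this point $|\tilde g|>1$.
\end{lemma}

\begin{proof}
Let primes denote $d/dw$. By \eqref{eq:RT}, the functions $G_0$ and $G_0'$ have no zeros on a slightly larger rectangle. Fix $\eta'>\eta$ so that the segment $[-i\eta',i\eta']$ lies in its interior. For holomorphic $(G,H)$ close to $(G_0,H_0)$ and large $N$, define on this rectangle
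\[
\Psi(w)=w+\frac1N\Big(\log N+\log\frac{H+H'/N}{-G'}\Big),\qquad
Y(w)=G-\frac{G'H}{NH+H'},
\]
where the logarithm is close to a fixed branch of $\log(-H_0/G_0')$. The derivative of $G+e^{i\vartheta+Nw}H$ is $G'(1-e^{i\vartheta+N\Psi})$. So its critical points are given by
\[
\Psi(w)=i\varphi,\qquad N\varphi+\vartheta\in2\pi\Z ,
\]
and the corresponding critical values are $Y(w)$. Since $\Psi$ is close to the identity, it is injective near $R\cup[-i\eta',i\eta']$, and every critical point in $R$ has $|\varphi|\le\eta'$. For $|\varphi|\le\eta'$ put
\[
\lambda(\varphi)=\log\big|Y(\Psi^{-1}(i\varphi))\big| .
\]

Let $\lambda_{N,t}$ be this function for $(G,H)=(G_t,H_t)$. As $N\to\infty$, it converges in $C^2$ to $\log|G_t(i\varphi)|$, uniformly for small $t$. By \eqref{eq:max} and \eqref{eq:at}, the maximum of the limit is $t+o(t)$. The intermediate value theorem therefore gives $t_N\to0$ with $\max\lambda_{N,t_N}=N^{-3}$. By \eqref{eq:max} again, this maximum is attained at a point $\varphi_N\to0$, and
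\[
\lambda_{N,t_N}(\varphi)\le N^{-3}-c\,(\varphi-\varphi_N)^2 .
\]

Set $\vartheta_N=-N\varphi_N$. The critical points then correspond to $\varphi\in\varphi_N+(2\pi/N)\Z$. By \eqref{eq:close}, passing from $(G_{t_N},H_{t_N})$ to $(\tilde G,\tilde H)$ changes $\lambda$ by $O(e^{-cN})$. The critical point of $\tilde g$ with $\varphi=\varphi_N$ tends to $Q$, and at that point
\[
\log|\tilde g|=N^{-3}+O(e^{-cN})>0 .
\]
At every other critical point in $R$,
\[
\log|\tilde g|\le N^{-3}-cN^{-2}+O(e^{-cN})<0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:arc}
For these choices and large $N$, the set $\cD\cap\{|\tilde g|=1\}$ is a single simple arc. It has one endpoint on each of the segments $\{-\epsilon<x<-\delta,\ y=\pm\eta\}$.
\end{lemma}

\begin{proof}
Put $\sigma=|\tilde g|^2$. On $R\cup T$ we have $E_x=(N+O(1))E$ and $E_{xx}=(N^2+O(N))E$. Hence \eqref{eq:GE} gives
\begin{equation}\label{eq:sx}
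\sigma_x=\partial_x|\tilde G|^2+2N\Re\big(\overline{\tilde g}E\big)+O(|E|+|E|^2).
\end{equation}

Consider first $T$, where $|\tilde G|\le1-c$. At a point with $\sigma=1$, the quantity $E$ is bounded and
\[
\Re\big(\overline{\tilde g}E\big)=1-\Re\big(\overline{\tilde g}\tilde G\big)\ge c ,
\]
so $\sigma_x>0$. Moreover, $\sigma<1$ for $x=-\delta$ and $\sigma>1$ for $x=\delta$. Thus $T\cap\{\sigma=1\}$ is an arc, which is a graph over $\eta\le y\le2\pi-\eta$.

Consider next a point of $R$ at which $\sigma_x=0$. Since $\Re(\overline{\tilde g}E)\ge|E|^2-C|E|$, equation \eqref{eq:sx} shows that $|E|\le C$ at this point. Together with \eqref{eq:RT}, it then gives
\[
2N\Re\big(\overline{\tilde g}E\big)\ge\kappa-C|E| .
\]
Consequently, for large $N$,
\begin{align*}
\sigma_{xx}
&=2|\tilde G'+E_x|^2+2\Re\big(\overline{\tilde g}(\tilde G''+E_{xx})\big)\\
&\ge\tfrac12N^2|E|^2+2N^2\Re\big(\overline{\tilde g}E\big)-CN|E|-C\\
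&\ge\tfrac12N^2|E|^2-CN|E|+\kappa N-C\ >\ 0 .
\end{align*}
We have $\sigma>1$ on both sides $x=\pm\epsilon$ of $R$, with $\sigma_x<0$ on $x=-\epsilon$ and $\sigma_x>0$ on $x=\epsilon$. So for each $y\in[-\eta,\eta]$, the function $x\mapsto\sigma(x,y)$ decreases to a unique nondegenerate minimum and then increases. The minimum value $\tau(y)$ is a smooth function of $y$. Its critical points correspond to the critical points of $\sigma$ in $R$, which are the zeros and the critical points of $\tilde g$.

We have $\tau(\pm\eta)\le\sigma(-\delta,\pm\eta)<1$. By Lemma~\ref{lm:saddle}, the function $\tau$ has exactly one critical point in $\{\tau\ge1\}$, and its value there exceeds $1$. Hence $\{\tau\ge1\}$ is one interval $[y_-,y_+]\subset(-\eta,\eta)$, and $\tau>1$ in its interior. The equation $\sigma(x,y)=1$ therefore has two solutions in $R$ for $y\notin[y_-,y_+]$, one for $y=y_\pm$, and none for $y_-<y<y_+$.

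It follows that $R\cap\{\sigma=1\}$ consists of two disjoint arcs. One has both endpoints on $y=\eta$, and the other has both on $y=-\eta$. Each has one endpoint with $-\epsilon<x<-\delta$, and its other endpoint is an endpoint of the arc in $T$. The three arcs form a single simple arc. The rest of $\cD$ lies in $D_\delta$, where $\sigma>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Take the maxface of Lemma~\ref{lm:complete}, with the sequences of Lemma~\ref{lm:saddle}. On a neighbourhood of the closure of $\Mb-(\cD\cup I(\cD))$, the maps $\tilde g$ converge to $g_0$, and $\tilde g/g_0-1$ vanishes to order at least $m$ on $V$. The flow of Lemma~\ref{lm:stable} shows that, outside $\pi(\cD)$, the singular set is a small isotopic deformation of $\pi(S)$. Both sets cross the boundary of $\pi(\cD)$ transversally at two points.

Inside $\cD$, both $S$ and $\{|\tilde g|=1\}$ are simple arcs, and we may suppose that their endpoints agree. The arc $S\cap\cD$ separates $P$ from the side $x=-\epsilon$ of $R$. The new arc does not, since $|\tilde g|>1$ both at $P$ and on that side. In a disc with one marked point, there are exactly two isotopy classes of simple arcs with given endpoints, distinguished by the side on which the point lies. As $\beta\subset\cD$, the singular set is isotopic in $M'$ to $\Gamma_0^\beta$. By \eqref{eq:finger}, it is isotopic to $\Gamma$.
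\end{proof}

By \eqref{eq:e}, the numbers $\mu_1=2N-e-1$ with $N$ large are exactly the large solutions of \eqref{eq:cong}. Theorem~\ref{th:exist} therefore proves Theorem~B, and together with Proposition~\ref{pr:nec} it proves Theorem~A.

\section{A restriction on the position of the singular set}\label{sec:hull}

By Hilbert's theorem, every plane Jordan curve can be approximated by lemniscates. For maxfaces with given ends, the period condition rules out the analogous statement. For instance, a small circle around $z=1$ is characteristic in $\C-\{0\}$, but no singular set is close to it.

\begin{proposition}\label{pr:hull}
If the singular set of a complete conformal maxface $X:\C-\{0\}\to\L^3$ is nonempty, then its convex hull in $\C$ contains the origin.
\end{proposition}

\begin{proof}
Otherwise the singular set lies in an open half-plane $\Pi$ with $0\in\partial\Pi$. After reflecting $\L^3$ in the plane $x_1=0$ if necessary, which replaces $g$ by $1/g$, we have $|g|<1$ on $(\C\cup\{\infty\})-\Pi$.

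Let $\mu$ and $\mu'$ be the multiplicities at $0$ and $\infty$. By (W1), there are coprime polynomials $A_1$ and $A_2$ with
\[
g=\frac{A_1}{A_2},\qquad\frac{\phi_3}{g}=\frac{A_2^2\,dz}{z^{\mu+1}},\qquad2\deg A_2=\mu+\mu' .
\]
For $|\lambda|\le1$, the polynomial $(A_2+\lambda A_1)^2$ has degree $\mu+\mu'$, and all its zeros lie in $\Pi$. By the Gauss-Lucas theorem, its $\mu$-th derivative does not vanish at $0$. Hence
\[
r(\lambda)=\int_{|z|=1}(1+\lambda g)^2\,\frac{\phi_3}{g}\ne0\qquad\text{for }|\lambda|\le1 .
\]
On the other hand, (W3) gives $\int g\phi_3=-\overline{\int\phi_3/g}$ along $|z|=1$. So the leading and constant coefficients of the quadratic polynomial $r$ have the same nonzero modulus. One of its roots then lies in the closed unit disc, a contradiction.
\end{proof}

\end{document}
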